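# THE LEVI AND COUSIN PROBLEMS IN NONSEPARABLE BANACH SPACES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An open subset $\Omega$ of a complex Banach space $X$ is *pseudoconvex* if its intersections with finite dimensional subspaces are. It is a *domain of existence* if some $f\in\mathcal O(\Omega)$ has no continuation, i.e., no holomorphic function on a connected open $U\not\subset\Omega$ agrees with $f$ on a component of $U\cap\Omega$. The Levi problem asks whether the first property implies the second. In Lempert's terminology [L2], *plurisubharmonic*, resp. *holomorphic*, *domination* is possible in $\Omega$ if each locally bounded $u:\Omega\to\mathbb R$ lies below a continuous plurisubharmonic function, resp. below the norm of a holomorphic map into a Banach space.

Gruman and Kiselman [GK] solved the Levi problem in spaces with a Schauder basis, and Noverraz [N] in separable spaces with the bounded approximation property. Lempert [L1–2] proved cohomology vanishing and domination in spaces with a countable unconditional basis. Patyi obtained holomorphic domination in convex open subsets of separable spaces [P2], and plurisubharmonic domination in pseudoconvex subsets of spaces with a Schauder basis [P3]; by [LP] the latter gives cohomology vanishing there.

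All these proofs depend on a sequence of finite dimensional subspaces with dense union. Without separability the results can fail: in 1974 Josefson [J] found a pseudoconvex domain in $c_0(\Gamma)$, $\Gamma$ uncountable, that is not a domain of holomorphy. As far as we know, the Levi problem and the vanishing theorem have remained open even in nonseparable Hilbert spaces. We shall prove both in all Hilbert spaces, and decide them in every space with an uncountable symmetric basis.

Unit vectors $e_\gamma$, $\gamma\in\Gamma$, with dense span form an *unconditional basis* if the norm of a finite sum $\sum x_\gamma e_\gamma$ depends only on the $|x_\gamma|$. The basis is *symmetric* if the norm is also invariant under permutations of $\Gamma$. The usual isomorphic notions reduce to these by renorming. Throughout, $\Gamma$ is an infinite set of arbitrary cardinality.

**Theorem 1.1.** *Let $X$ be a Hilbert space, or $\ell^r(\Gamma)$ with $1\le r<\infty$, or more generally a space with a symmetric basis such that for some positive integer $p$ and some $C_0$*
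$$\sum_\gamma|x_\gamma|^p\le C_0\|x\|^p,\qquad x\in X.\tag{1.1}$$
*If $\Omega\subset X$ is pseudoconvex, then:*

(a) *$H^q(\Omega,\mathcal O^V)=0$ for $q\ge1$, where $\mathcal O^V$ is the sheaf of holomorphic maps into an arbitrary Banach space $V$;*

(b) *holomorphic domination is possible in $\Omega$; and*

(c) *$\Omega$ is a domain of existence.*

In particular, every additive Cousin problem on $\Omega$ is solvable, and holomorphic line bundles are classified by $H^2(\Omega,\mathbb Z)$. Condition (1.1) is necessary:

**Theorem 1.2.** *Suppose $X$ has an uncountable symmetric basis and (1.1) fails for every $p$. Then $H^1(X,\mathcal O)\ne0$, and there is a pseudoconvex domain $\Omega\ne X$ all of whose holomorphic functions extend to $X$.*

Plurisubharmonic domination, on the other hand, needs only an unconditional basis (Proposition 2.1). Thus in $c_0(\Gamma)$ it is possible while vanishing fails, in contrast with [LP]. Our arguments do not cover general cohesive sheaves.

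The main work is the case $q=1$ of Theorem 1.1(a). We solve a Cousin problem to finite order along all coordinate subspaces of dimension at most $j$ simultaneously. The order of a monomial is measured by a truncated degree, in which no variable counts more than $k$ times. The new point is that for $k\gg j$, solving to truncated degree $m=jk$ costs only a factor $\alpha^{-30m}$, where the positive continuous function $\alpha$ does not depend on $j$. As $j,k\to\infty$, the resulting Taylor series therefore converge on balls of locally uniform radius.

The rest of Theorem 1.1 is deduced from this case. Ideas taken from earlier papers are credited where they occur. Basic facts on holomorphy and pseudoconvexity in Banach spaces can be found in [Mu].

## 2. Plurisubharmonic domination

Let $X$ have an unconditional basis. For finite $G\subset\Gamma$ let $X_G$ be the span of the $e_\gamma$, $\gamma\in G$, let $\pi_G$ be the coordinate projection on it, and $Y_G=\ker\pi_G$. Put
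$$\Omega_G=\Omega\cap X_G,\qquad\Omega^0=\bigcup_G\Omega_G,\qquad d(x)=\min\{1,\operatorname{dist}(x,X\setminus\Omega)\}.$$
Open balls are denoted $B(x,r)$.

**Proposition 2.1.** *If $X$ has an unconditional basis, plurisubharmonic domination is possible in every pseudoconvex $\Omega\subset X$.*

Consider continuous functions $\psi_i:\Omega\to[0,\infty)$ with $\log\psi_i$ plurisubharmonic. We call them a *null family* if for each $\eta>0$ each point has a neighborhood on which all but finitely many $\psi_i$ are $<\eta$. The next lemma adapts the scaling device of [P3, (2.7)].

**Lemma 2.2.** *Given a null family $\psi_i$ on $\Omega$ and continuous plurisubharmonic $v_i:X\to\mathbb R$, there is a continuous plurisubharmonic $w:\Omega\to\mathbb R$ such that $w\ge v_i$ wherever $\psi_i\ge1$.*

*Proof.* Choose $n=n_i\ge1$ so that $v_i(y)<n\log2$ for $\|y\|\le2^{1-n}$, and put
$$w_i(x)=\max_{|\lambda|\le1}v_i\big(\lambda\psi_i(x)^nx\big)+n\log\psi_i(x).$$
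The function $\max_{|\lambda|\le1}v_i(\lambda e^\zeta x)$ is continuous and plurisubharmonic in $(x,\zeta)$, and for fixed $x$ is an increasing function of $\operatorname{Re}\zeta$. Substituting $n\log\psi_i$ for $\zeta$ therefore preserves plurisubharmonicity. We have $w_i\ge v_i$ where $\psi_i\ge1$, and $w_i<0$ where $\psi_i(x)\le1/(2+\|x\|)$. Hence $w=\sup_i\max(w_i,0)$ is locally a finite maximum, and is as required. ∎

Define $T_N(x)=\sup N|\xi_1(x)\cdots\xi_N(x)|^{1/N}$. Here the $\xi_i$ run over finite combinations of coordinate functionals, with disjoint supports and $\|\sum\xi_i\|\le1$. By unconditionality $\sum|\xi_i(x)|\le\|x\|$, so $T_N^N$ is the supremum of the moduli of a bounded family of homogeneous polynomials. Thus $T_N$ is continuous and $\log T_N$ is plurisubharmonic.

**Lemma 2.3.** *Let $\delta>0$.*

(a) *Each point has a neighborhood on which $T_N<\delta$ for all large $N$.*

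(b) *If $T_N(x)<\delta$ and $G\supset\{\gamma:|x_\gamma|>\delta/N\}$, then $\|x-\pi_Gx\|\le2\delta$.*

*Proof.* (a) If $a$ has $s<\infty$ nonzero coordinates, at least $N-s$ of the $\xi_i$ vanish at $a$. So on $B(a,\delta/2)$
$$T_N\le N(\|a\|+\delta)^{s/N}\Big(\frac{\delta}{2(N-s)}\Big)^{1-s/N}\longrightarrow\frac\delta2 .$$
Such balls cover $X$.

(b) Otherwise there is a $\xi$ of norm $\le1$, finitely supported off $G$, such that the numbers $\xi(e_\gamma)x_\gamma$ lie in $[0,\delta/N]$ and have sum $>2\delta$. From them we can form $N$ disjoint groups, each of sum $\ge\delta/N$. This gives $T_N(x)\ge\delta$. ∎

*Proof of Proposition 2.1.* First let $\Omega=X$. Given $u$, call $A\subset X$ good if $u\le w$ on $A$ for some continuous plurisubharmonic $w:X\to\mathbb R$. We claim that $A$ is good if all its subsets of diameter $\le5\delta$ are.

By Lemma 2.2, a union of good sets $A_i\subset\{\psi_i\ge1\}$ is good when the $\psi_i$ form a null family. The family $(1+\|x\|)/n$, $n\ge1$, reduces the claim to bounded $A$. Next split $A$ according to the least $N$ with $T_N(x)<\delta$. The family $\psi_1=1$, $\psi_N=T_{N-1}/\delta$ lets us assume $T_N<\delta$ on $A$ for one $N$.

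Finally split $A$ according to $G=\{\gamma:|x_\gamma|>\theta\}$, where $\theta=\delta/N$, and use $\psi_G=\prod_{\gamma\in G}(|x_\gamma|/\theta)$. This too is a null family. Indeed, on $B(a,r)$, $r<\theta/2$, only the finitely many factors with $|a_\gamma|>\theta/2$ can exceed $1$. So $\psi_G\le Cr$ there, with $C$ independent of $r$ and $G$, unless $G$ lies in the finite set $\{\gamma:|a_\gamma|>r\}$.

We may thus assume $G$ is constant on $A$. By Lemma 2.3(b), $A$ is then a finite union of sets of diameter $\le5\delta$, and the claim follows.

Now we argue as in [L2, P3]. If $X$ were not good, there would be a decreasing sequence of sets, none good, with diameters tending to $0$. They converge to a point near which $u$ is bounded, a contradiction.

For general $\Omega$, the sets $A_n=\{n\le1/d\le n+1\}$ are closed in $X$. So $u|A_n$, extended by zero, is locally bounded and is dominated by a continuous plurisubharmonic $v_n$ on $X$. Apply Lemma 2.2 with $\psi_n=1/(nd)$. ∎

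## 3. Three estimates

Fix an even integer $k\ge2$. Multi-indices $\mu,\nu$ are finitely supported maps $\Gamma\to\{0,1,\dots\}$. If all entries of $\nu$ are $<k$, its *type* is
$$\tau=(\tau_1,\tau_2)=\Big(|\nu|,\ \sum_\gamma\min(\nu_\gamma,k/2)\Big).$$
Other multi-indices have no type. Monomial expansions of polynomials are understood on finitely supported vectors, and extended by continuity.

**Lemma 3.1.** *Let $P=\sum c_\nu y^\nu:Y_G\to V$ be a continuous $\tau_1$-homogeneous polynomial. Its terms of type $\tau$ form a continuous polynomial of norm $\le3^{\tau_1}\|P\|$.*

*Proof.* We average over random multipliers, an idea used for multi-affine parts in [OOS]. If $b_0=1$ and $|b_n|\le1$, then $1+2\operatorname{Re}\sum_{n\ge1}b_n3^{-n}e^{-in\theta}$ is a probability density for $d\theta/2\pi$, and $\zeta=3e^{i\theta}$ has moments $b_n$. With independent copies $\zeta_\gamma$,
$$\mathbb E\,P\Big(\sum\zeta_\gamma y_\gamma e_\gamma\Big)=\sum_\nu c_\nu y^\nu\prod_\gamma b_{\nu_\gamma},$$
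and this polynomial has norm $\le3^{\tau_1}\|P\|$. Take $b_n=z^{\min(n,k/2)}$ for $n<k$ and $b_n=0$ for $n\ge k$, where $|z|=1$. Integration over $z$ extracts the coefficient of $z^{\tau_2}$. ∎

Let $J_\gamma h$ denote the Taylor polynomial of $h$ of degree $<k$ in the variable $t_\gamma$, about $t_\gamma=0$. Put
$$J_L=\prod_{\gamma\in L}J_\gamma,\qquad Q_L=\prod_{\gamma\in L}(1-J_\gamma).$$

**Lemma 3.2.** *Let $|L|\le j$. If a Banach space valued $h$ is holomorphic near the polydisc $\{|t_\gamma|\le r_\gamma,\ \gamma\in L\}$ and $\|h\|\le1$ on it, then there*
$$\|Q_Lh(t)\|\le2^{jk}\prod_{\gamma\in L}(|t_\gamma|/r_\gamma)^k.$$

*Proof.* By Cauchy's estimates $\|Q_Lh\|\le(k+1)^j\le2^{jk}$. Since $Q_Lh$ is divisible by $\prod_Lt_\gamma^k$, Schwarz's lemma applies. ∎

**Lemma 3.3.** *For each $j$ there is a $\sigma=\sigma(j)>0$ with the following property. Let $1\le|G|\le j$, and let $D\subset X_G$ be pseudoconvex. Let $\beta:D\to(0,1/2]$ be $1$-Lipschitz, with $-\log\beta$ plurisubharmonic and*
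$$\beta(t)\le\min\{\operatorname{dist}(t,X_G\setminus D),\ 1/(1+\|t\|)\}.$$
*Let $\lambda\ge10$, $0\le M\le\lambda$, and $D_a=X_G\cap B(a,\beta(a)/\lambda)$ for $a\in D$. Suppose $g_{ab}$ is a holomorphic cocycle on this cover, with values in a Banach space $E$, and $\|g_{ab}\|\le\beta^{-M}$. Then $g_{ab}=g_a-g_b$ with holomorphic $g_a:D_a\to E$ satisfying*
$$\|g_a\|\le(\lambda/\beta)^\sigma\beta^{-M}.$$

*Proof.* Constants $C$ will depend only on $j$; note that the norm of $X_G$ lies between the $\ell^\infty$ and $\ell^1$ norms. Whitney's construction gives a smooth, locally finite partition of unity $\chi_b$ with $\operatorname{supp}\chi_b\subset D_b$ and $\sum|d\chi_b|\le C\lambda/\beta$. Put $u_a=\sum_b\chi_bg_{ab}$. The forms $\bar\partial u_a$ patch to a closed form $\omega$ with $\|\omega\|\le C\lambda\beta^{-M-1}$.

Let $e^{-\phi}=\beta^{2(M+j+2)}$, so that $\phi$ is plurisubharmonic. By Hörmander's theorem [H, Theorem 4.4.2], for $\xi\in E^*$ the equation $\bar\partial v_\xi=\xi\omega$ has a solution with
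$$\int_D|v_\xi|^2e^{-\phi}(1+|t|^2)^{-2}\le\int_D|\xi\omega|^2e^{-\phi}\le C\lambda^2\|\xi\|^2 .$$
Take the solution that minimizes the left side; it is linear in $\xi$. The function $\xi u_a-v_\xi$ is holomorphic on $D_a$, where $\beta^M$ varies by a bounded factor. The mean value property gives
$$|v_\xi(a)|\le C\lambda^{j+1}\beta(a)^{-M-2j-4}\|\xi\|,\qquad a\in D.$$
Thus $g_a(t):\xi\mapsto\xi u_a(t)-v_\xi(t)$ defines holomorphic maps into $E^{**}$, with the required differences and bound.

If a bounded net $\xi$ tends to $0$ weak\*, then $\xi u_a$ and $\xi\omega$ tend to $0$ uniformly on compact sets. As $\|\omega\|^2e^{-\phi}$ is integrable, $v_\xi\to0$ in $L^2_{\rm loc}$, and so $g_a(t)(\xi)\to0$. By the Krein–Šmulian theorem $g_a(t)\in E$. ∎

## 4. The Cousin problem

In sections 4–6, $X$ has a symmetric basis satisfying (1.1) and $\Omega\subset X$ is pseudoconvex. (For finite dimensional Hilbert spaces Theorem 1.1 is classical.) Write $1_G=\sum_{\gamma\in G}e_\gamma$, and let $\varepsilon_j=1/\|1_G\|$ for $|G|=j$. Thus $1/j\le\varepsilon_j\le1$. Whenever $|G|\le j$,
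$$\|\varepsilon_j1_G\|\le1,\qquad\sum_{\gamma\in G}|x_\gamma|\le j\varepsilon_j\|x\|.\tag{4.1}$$
The second inequality follows by averaging $\sum_G|x_\gamma|e_\gamma$ over the permutations of a $j$-element set containing $G$.

**Proposition 4.1.** *$H^1(\Omega,\mathcal O^V)=0$ for every Banach space $V$.*

Represent a given class by a cocycle $c_{il}$ on a locally finite cover. Shrink the cover to sets $U_i$ whose closures in $\Omega$ lie in the original sets. Then $\max\{\|c_{il}(x)\|:x\in U_i\cap U_l\}$ and $1/\sup_i\operatorname{dist}(x,X\setminus U_i)$ are locally bounded.

For continuous plurisubharmonic $w$, the set
$$\hat\Omega=\{(x,\zeta)\in\Omega\times\mathbb C:|\zeta|<e^{-w(x)}\}\tag{4.2}$$
is pseudoconvex. Let $100\,\alpha(x)$ be the distance from $(x,0)$ to its complement, in the norm $\|x\|+|\zeta|$. Then $\alpha$ is positive exactly on $\Omega$, and there $\alpha\le e^{-w}$ and $-\log\alpha$ is plurisubharmonic. By Proposition 2.1 we can take $w$ so large that our class is represented by a cocycle $c_{ab}$ on the cover $U_a=B(a,10\alpha(a))$, $a\in\Omega^0$, and
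$$\|c_{ab}\|\le\frac1\alpha,\qquad\alpha(x)\le\frac{2^{-20}}{1+\|x\|},\qquad|\alpha(x)-\alpha(x')|\le\frac{\|x-x'\|}{100}.\tag{4.3}$$

We shall construct the derivatives of a solution at the points of $\Omega^0$. If $\nu$ is supported off $G$, define the *cell*
$$[G,\nu]=\{(t,\nu+\mu):t\in\Omega_G,\ \operatorname{supp}\mu\subset G\}.$$
It has *order* $(k,j)$ if all entries of $\nu$ are $<k$ and $k|G|+|\nu|\le kj$. The union $\Lambda(k,j)$ of such cells consists of the pairs $(t,\mu)$, $t\in\Omega^0$, with
$$\deg_k(t,\mu):=k|\operatorname{supp}t|+\sum_{\gamma\notin\operatorname{supp}t}\min(\mu_\gamma,k)\le kj .$$
The *heavy set* of $(t,\mu)$ is $\operatorname{supp}t\cup\{\gamma:\mu_\gamma\ge k\}$. A pair in $\Lambda(k,j)$ lies in exactly one cell of order $(k,j)$ whose $G$ is its heavy set. Any other such cell containing it has a strictly larger $G$.

A *formal solution of order $(k,j)$* assigns vectors $f_a^\mu(t)\in V$ to all $(t,\mu)\in\Lambda(k,j)$ and all $a$ with $t\in U_a$, subject to two conditions:

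(i) $f_a^\mu(t)-f_b^\mu(t)=\partial^\mu c_{ab}(t)$;

(ii) if $[G,\nu]$ has order $(k,j)$, then $f_a^\nu$ is holomorphic on $U_a\cap X_G$, and there $\partial^\mu f_a^\nu=f_a^{\nu+\mu}$ for $\operatorname{supp}\mu\subset G$.

It is *controlled* if for each $a\in\Omega^0$ there is a holomorphic $S_a:B(a,\alpha(a))\to V$ with
$$\|S_a\|\le\alpha(a)^{-30kj},\qquad\partial^\mu S_a(a)=f_a^\mu(a)\quad\text{for }(a,\mu)\in\Lambda(k,j).\tag{4.4}$$

Note that $\Lambda(k/2,j')\subset\Lambda(k,j)$ if $j'\le j$. Everything rests on the following extension result.

**Proposition 4.2.** *For each $j\ge1$ there is a $k(j)$ such that for even $k\ge k(j)$ a controlled formal solution of order $(k,j)$ exists. It can be chosen to extend any given controlled formal solution of order $(k/2,j')$, $1\le j'\le j$.*

*Proof.* Put $m=jk$ and $\varepsilon=\varepsilon_j$. All sets $G$ below have $|G|\le j$.

*Step 1. Weights.* Let $\Pi_G=\{z\in X_G:|z_\gamma|\le\varepsilon\text{ for all }\gamma\}$, and define
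$$\alpha_G(t)=\max\{r:\alpha\ge r\text{ on }t+r\Pi_G\},\qquad K_G=\{y\in Y_G:\|y+\varepsilon1_G\|\le2\},$$
where $t\in\Omega_G$. By (4.1) and (4.3), $\alpha_G$ is $1$-Lipschitz, $\alpha/2\le\alpha_G\le\alpha$, and $K_G$ lies between the closed balls of radii $1$ and $2$ in $Y_G$. Also $-\log\alpha_G$ is plurisubharmonic. Indeed, $\alpha_G(t)$ is the boundary distance of $(t,0)$, in a polydisc norm, in the pseudoconvex set $\{(t,\zeta)\in\Omega_G\times\mathbb C:|\zeta|<\alpha(t)\}$.

Put $s_\gamma(t)=|t_\gamma|/(\varepsilon\alpha_G(t))$. Call $L\subset G$ *admissible* at $t$ if $s_\gamma(t)\le1$ for $\gamma\in L$, and then set
$$W_G(t,L)=\prod_{\gamma\in L}s_\gamma(t)^k\prod_{\gamma\in G\setminus L}\max(1,s_\gamma(t))^k .$$
This decreases as $L$ grows. Let $\Delta(t,L)$ be the polydisc obtained from $t$ by letting the coordinates in $L$ vary over $\{|\zeta|\le\varepsilon\alpha_G(t)\}$. Its points are within $2\alpha(t)$ of $t$.

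Suppose $\gamma\notin L$ and $L\cup\{\gamma\}$ is admissible at $t$. Let $G'=G\setminus\{\gamma\}$ and $t'=\pi_{G'}t$. Then $t'+r\Pi_{G'}\subset t+r\Pi_G$ for $r=\alpha_G(t)$. Hence $L$ is admissible at $t'$, and
$$\begin{gathered}\alpha_{G'}(t')\ge\alpha_G(t),\qquad W_{G'}(t',L)\le W_G(t,L),\\ K_G+\zeta e_\gamma\subset K_{G'}\quad\text{for }|\zeta|\le\varepsilon.\end{gathered}\tag{4.5}$$
It is essential that no constant factor is lost in (4.5).

*Step 2. The inductive statement.* For a type $\tau$ with $\tau_1\le m-k|G|$, let $E^{G,\tau}$ be the Banach space of continuous polynomials $Y_G\to V$ all of whose monomials have type $\tau$, normed by the supremum over $K_G$. By induction on $|G|$ we shall define the solution on the cells $[G,\nu]$ so that
$$F_a(t)=F_a^{G,\tau}(t)=\sum_{\nu\text{ of type }\tau}f_a^\nu(t)\frac{y^\nu}{\nu!}$$
is a holomorphic map $U_a\cap X_G\to E^{G,\tau}$, and
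$$\|Q_LF_t(t)\|\le\alpha_G(t)^{-20m-k|G|}\,W_G(t,L)\tag{4.6}$$
for $t\in\Omega_G$ and admissible $L$. In $Q_LF_t(t)$ the subscript is held fixed while $Q_L$ acts.

Let $C_{ab}$ be formed in the same way from the derivatives $\partial^\nu c_{ab}$, so that (i) amounts to $F_a-F_b=C_{ab}$. By Lemma 3.1, $C_{ab}$ is locally bounded in $E^{G,\tau}$. Since its coefficients are holomorphic, it is holomorphic.

If $a,b$ are within $3\alpha(t)$ of $t$, then $c_{ab}$ is defined and bounded by $2/\alpha(t)$ on $B(t,3\alpha(t))$. Cauchy's estimates and Lemmas 3.1, 3.2 give
$$\begin{aligned}\|C_{ab}(t')\|&\le2\cdot6^m\alpha(t)^{-m-1}\le\alpha(t)^{-2m}\quad\text{if }t'\in X_G,\ \|t'-t\|\le2\alpha(t),\\ \|Q_LC_{ab}(t)\|&\le\alpha(t)^{-3m}W_G(t,L).\end{aligned}\tag{4.7}$$

*Step 3. Old types.* If a solution of order $(k/2,j')$ is given, call $\tau$ *old* for $G$ when $k|G|/2+\tau_2\le kj'/2$. All other types are *new*.

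A cell $[G,\nu]$ of old type lies in a cell of order $(k/2,j')$, obtained by adjoining to $G$ the $\gamma$ with $\nu_\gamma\ge k/2$. So the solution is already defined on it and satisfies (i), (ii). By (4.4) and Lemma 3.1,
$$\|F_{t'}(t')\|\le6^m\alpha(t')^{-16m},\qquad t'\in\Omega_G.$$
Hence each $F_a$ is locally bounded, and so holomorphic. By (4.3) and (4.7), $\|F_t\|\le2\alpha(t)^{-17m}$ on $\Delta(t,L)$. Lemma 3.2 now gives (4.6).

*Step 4. The prescribed part of a new type.* Let $\tau$ be new. If $G=\emptyset$ and $0\in\Omega$, put $F_a(0)=C_{a0}(0)$; then (4.6) is trivial. Suppose $G\ne\emptyset$ and all smaller sets have been treated.

A pair in a cell $[G,\nu]$ of type $\tau$ whose heavy set is $G$ has $\deg_{k/2}=k|G|/2+\tau_2>kj'/2$. It lies in no other cell of order $(k,j)$ whose set has size $\le|G|$. So no value has been assigned to it. All other pairs of the cell lie in cells already treated. Therefore, besides $F_a-F_b=C_{ab}$, the only constraint on the $F_a$ is that their derivatives of order $<k$ in $t_\gamma$ are prescribed on $\{t_\gamma=0\}$, for each $\gamma\in G$.

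Thus, although $F_a$ is not yet defined, for nonempty $L\subset G$ we know
$$J_LF_a(t)=\sum_{\mu,\nu}f_a^{\mu+\nu}(\pi_{G\setminus L}t)\frac{t^\mu y^\nu}{\mu!\,\nu!}.$$
Here $\mu$ is supported in $L$ with entries $<k$, and $\nu$ is supported off $G$ and has type $\tau$. Expanding the product, we also know $P_LF_a$, where $P_L=1-Q_L$. By (i) and (ii), for $\gamma\notin L$,
$$\begin{aligned}P_{L\cup\{\gamma\}}F_a&=P_LF_a+Q_LJ_\gamma F_a=J_\gamma F_a+(1-J_\gamma)P_LF_a,\\ P_LF_a-P_LF_b&=C_{ab}-Q_LC_{ab}.\end{aligned}\tag{4.8}$$

With $G',t'$ as in Step 1, $J_\gamma F_a(t)(y)$ is a sum of $k$ terms. The $n$th term, $0\le n<k$, is the part of degree $n$ in $y_\gamma$ of the polynomial $F_a^{G',\tau'}(t')$, evaluated at $t_\gamma e_\gamma+y$, where $\tau'=\tau+(n,\min(n,k/2))$. This shows that the maps in (4.8) are holomorphic with values in $E^{G,\tau}$. By (4.5), when $|t_\gamma|\le\varepsilon$, passing to the $n$th term is a contraction $E^{G',\tau'}\to E^{G,\tau}$, and it commutes with $Q_L$.

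Put $A(t)=\alpha_G(t)^{-20m-k(|G|-1)}$. Apply (4.6) for $G'$, change the subscript from $t'$ to $t$ by (4.7), and use (4.5). If $L\cup\{\gamma\}$ is admissible at $t$, we obtain
$$\|Q_LJ_\gamma F_t(t)\|\le2kA(t)W_G(t,L).$$
If $L,L'$ are both admissible, we can pass from $L\cap L'$ to $L$ and to $L'$ by adjoining at most $j$ indices in all. So (4.8) gives
$$\|P_LF_t(t)-P_{L'}F_t(t)\|\le2mA(t)W_G(t,L\cap L').\tag{4.9}$$

*Step 5. Patching.* Take $D=\Omega_G$, $\beta=\alpha_G$, $\lambda=100m^2$, and the balls $D_a$ of Lemma 3.3. Let
$$L_a=\{\gamma\in G:s_\gamma(a)\le1-1/(4m)\}.$$
Since $\varepsilon\ge1/j$, on $D_a$ we have $s_\gamma\le1$ for $\gamma\in L_a$, and $s_\gamma\ge1-1/(2m)$ for $\gamma\in G\setminus L_a$. With $z(t)=\prod_{\gamma\in G}(t_\gamma/\varepsilon)^k$ it follows that on $D_a\cap D_b$
$$W_G(t,L_a\cap L_b)\le2\prod_{\gamma\in G}s_\gamma(t)^k=2|z(t)|\alpha_G(t)^{-k|G|}.$$

Put $\Phi_a=P_{L_a}F_a$ on $D_a$. By (4.8) it has the prescribed derivatives on $\{t_\gamma=0\}$ for $\gamma\in L_a$, and the other coordinate hyperplanes miss $D_a$. At $t\in D_a\cap D_b$, (4.8) also gives
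$$\Phi_a-\Phi_b-C_{ab}=P_{L_a}F_t-P_{L_b}F_t-Q_{L_a}C_{at}+Q_{L_b}C_{bt}.$$
By (4.7) and (4.9) this has norm at most $8mA|z|\alpha_G^{-k|G|}$. Riemann's extension theorem shows that the left side is $zg_{ab}$, for a holomorphic cocycle $g_{ab}$ with $\|g_{ab}\|\le8mA\alpha_G^{-k|G|}$.

Lemma 3.3 applies to $g_{ab}/(8m)$, with $M\le22m$. It gives $g_{ab}=g_a-g_b$, where
$$\|zg_a\|\le8m(\lambda/\alpha_G)^\sigma A\prod_{\gamma\in G}s_\gamma^k .$$
For $a\in\Omega_G$ and $b\in\Omega^0$ define
$$F_b=\Phi_a-zg_a+C_{ba}\qquad\text{on }U_b\cap D_a .$$
This is independent of $a$, has the prescribed derivatives, and satisfies $F_a-F_b=C_{ab}$. The derivatives of its coefficients define the solution on the cells of type $\tau$.

It remains to check (4.6). We have $Q_{L_t}F_t(t)=-z(t)g_t(t)$. For admissible $L$,
$$\prod_{\gamma\in G}s_\gamma(t)^k\le W_G(t,L),\qquad W_G(t,L\cap L_t)\le2W_G(t,L).$$
Hence by (4.9)
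$$\|Q_LF_t(t)\|\le12m(\lambda/\alpha_G(t))^\sigma A(t)W_G(t,L).$$
This implies (4.6) as soon as $12m(100m^2)^\sigma\le2^{k-\sigma}$. As $m=jk$ and $\sigma=\sigma(j)$, that holds for all $k\ge k(j)$ with a suitable $k(j)$. The induction is complete.

*Step 6. Control.* Increase $k(j)$ so that $k\ge p$ and $2^k\ge\exp(C_0j^p)$. By (4.1) and the inequality of the means, $\prod_G(1+|t_\gamma|/\varepsilon)\le(1+\|t\|)^j$. Thus $W_G(t,\emptyset)\le\alpha_G(t)^{-2m}$, and (4.6) gives
$$\|F_t(t)\|\le\alpha_G(t)^{-23m}.\tag{4.10}$$

Fix $a\in\Omega^0$ and write $r=\alpha(a)$. Consider the sets $L$ disjoint from $\operatorname{supp}a$ such that $G=L\cup\operatorname{supp}a$ has at most $j$ elements. For each define
$$h_L(x)=\sum_\tau F_a^{G,\tau}(\pi_Gx)(x-\pi_Gx),\qquad x\in B(a,2r).$$
There are at most $(m+1)^2$ types, and $\alpha_G(\pi_Gx)\ge r/4$. So (4.7) and (4.10) give $\|h_L\|\le r^{-27m}$.

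The derivative $\partial^\mu Q_Lh_L(a)$ equals $f_a^\mu(a)$ if $(a,\mu)$ is in $\Lambda(k,j)$ and has heavy set $G$, and is zero otherwise. For $x\in B(a,r)$, Lemma 3.2 with radii $|x_\gamma|+r/j$ gives, since $k\ge p$,
$$\|Q_Lh_L(x)\|\le2^mr^{-27m}\prod_{\gamma\in L}(j|x_\gamma|/r)^p .$$
By (1.1), applied to $x-a$, the sum over $L$ of these products is at most $\exp(C_0j^p)\le2^m$. A sum of holomorphic maps whose norms have a bounded sum is holomorphic, and can be differentiated termwise. Hence $S_a=\sum_LQ_Lh_L$ satisfies (4.4). ∎

*Proof of Proposition 4.1.* Let $k_n=2^n$ for $n\ge n_0$, with $n_0$ large. Let $j_n\ge1$ tend to infinity in steps of $0$ or $1$, so slowly that $k_n\ge k(j_n)$. Then $m_n=j_nk_n$ satisfies $m_{n+1}\le4m_n$. Proposition 4.2 gives controlled solutions of orders $(k_n,j_n)$, each extending the previous one. Together they define $f_a^\mu(t)$ for all $\mu$ and all $t\in U_a\cap\Omega^0$. Let $S_{a,n}$ be the maps in (4.4).

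Once $j_n\ge2|\operatorname{supp}a|$, all pairs $(a,\mu)$ with $|\mu|\le m_n/2$ lie in $\Lambda(k_n,j_n)$. Then $S_{a,n+1}-S_{a,n}$ vanishes at $a$ to order at least $m_n/2$, and is bounded by $2\alpha(a)^{-120m_n}$ on $B(a,\alpha(a))$. By Schwarz's lemma
$$\|S_{a,n+1}-S_{a,n}\|\le2\alpha(a)^{m_n}\qquad\text{on }B_a=B(a,\alpha(a)^{243}).$$

So $S_{a,n}$ converges on $B_a$ to a holomorphic $f_a$, whose derivatives at $a$ are the $f_a^\mu(a)$. By (ii), $f_a=f_a^0$ on $B_a\cap\Omega^0$. By (i) and density, $f_a-f_b=c_{ab}$ on $B_a\cap B_b$. Since $\alpha$ is continuous and $\Omega^0$ is dense, the balls $B_a$ cover $\Omega$, and our class is zero. ∎

## 5. Higher cohomology groups

The following principle combines the shrinking argument of [L2] with a way to separate uncountably many coordinate subspaces. It plays the part that exhaustive families play in [LP].

**Proposition 5.1.** *Let $\mathcal P$ be a cover of $\Omega$ by pseudoconvex open subsets, which contains all pseudoconvex open subsets of its members. Suppose a pseudoconvex set belongs to $\mathcal P$ whenever it is the union of two members, of a disjoint family of members, or of an increasing sequence of members. Then $\Omega\in\mathcal P$.*

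*Proof.* Call a pseudoconvex open $U\subset\Omega$ bad if $U\notin\mathcal P$. If $\Omega$ is bad, so is $\{\|x\|<n,\ d(x)>1/n\}$ for some $n$. It suffices to show that for every $\delta>0$, each bounded bad $U$ has a bad subset of diameter $\le5\delta$. For then a decreasing sequence of bad sets converges to a point of $\Omega$, and eventually lies in a member of $\mathcal P$.

The interiors of $\bigcap_{n\ge N}\{T_n<\delta\}$ are pseudoconvex, and increase to $X$ by Lemma 2.3(a). So we may assume $T_N<\delta$ on $U$ for some $N$.

If $h$ is bounded and holomorphic on $U$, and $c<c'$, then one of $U\cap\{\operatorname{Re}h>c\}$ and $U\cap\{\operatorname{Re}h<c'\}$ is bad. Repeating this, we can make the oscillation of finitely many such $h$ arbitrarily small on a bad subset. We apply this to the coefficients of
$$R_x(\zeta)=\prod_\gamma(1-\zeta x_\gamma^p)=\sum_nh_n(x)\zeta^n,$$
which by (1.1) are continuous polynomials with $|h_n|\le C^n/n!$ on $U$.

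We get bad sets $U^1\supset U^2\supset\dots$ and an entire function $R$, $R(0)=1$, such that $\sup_{x\in U^n}|R_x-R|\to0$ locally uniformly. Choose $0<r<\delta/N$ so that $R$ has no zero on $|\zeta|=r^{-p}$. For large $n$, no point of $U^n$ has a coordinate of modulus $r$.

Then $G=\{\gamma:|x_\gamma|>r\}$ is locally constant on $U^n$, hence constant on a bad subset. There $\|x-\pi_Gx\|\le2\delta$ by Lemma 2.3(b). Making the oscillation of the coordinates in $G$ small finishes the proof. ∎

*Proof of Theorem 1.1(a).* Let $q\ge2$, and assume $H^{q-1}(\,\cdot\,,\mathcal O^V)$ vanishes on all pseudoconvex sets. Given $c\in H^q(\Omega,\mathcal O^V)$, let $\mathcal P$ consist of the pseudoconvex open sets on which $c$ restricts to zero. Unions of two members are handled by the Mayer–Vietoris sequence, and disjoint unions are clear.

For an increasing sequence $U_n$, represent $c$ in a flabby resolution and write $c=db_n$ on $U_n$. By hypothesis $b_{n+1}-b_n=de_n$ on $U_n$. Extend $e_n$ to $U_{n+1}$ and replace $b_{n+1}$ by $b_{n+1}-de_n$, successively for $n=1,2,\dots$. The $b_n$ then patch. Proposition 5.1 gives $c=0$. ∎

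## 6. Holomorphic domination and the Levi problem

**Proposition 6.1.** *Let $\dots\to\mathcal O^{V_1}\to\mathcal O^{V_0}\to0$ be a complex of sheaves over $\Omega$ that has a contracting homotopy near each point. Then the complex of global sections is exact.*

*Proof.* Write $\mathcal K(U)$ for the complex of sections over $U$. Let $\mathcal P$ consist of the pseudoconvex $U$ such that $\mathcal K(U')$ is exact for every pseudoconvex open $U'\subset U$. If a pseudoconvex $U$ is $U_1\cup U_2$, resp. an increasing union of sets $U_n$, Proposition 4.1 gives exact sequences of complexes
$$0\to\mathcal K(U)\to\mathcal K(U_1)\oplus\mathcal K(U_2)\to\mathcal K(U_1\cap U_2)\to0,$$
$$0\to\mathcal K(U)\to\prod\mathcal K(U_n)\to\prod\mathcal K(U_n)\to0 .$$
The last map is $(f_n)\mapsto(f_n-f_{n+1}|U_n)$. To find a preimage of $(g_n)$, split the cocycle $g_n+\dots+g_{l-1}$, $n<l$.

The long exact homology sequences, and the obvious product formula for disjoint unions, show that $\mathcal P$ satisfies the hypotheses of Proposition 5.1. ∎

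*Proof of Theorem 1.1(b).* We use a Koszul complex, cf. [P1]. Suppose first that $Z=X\setminus\Omega\ne\emptyset$. Let $V_n$ be the space of bounded families $(\omega_b)_{b\in Z}$ of continuous alternating $n$-forms on $X$. At $x\in\Omega$, let the differential contract $\omega_b$ with $(x-b)/(1+\|b\|)$.

Given $a\in\Omega$, choose unit functionals $\xi_b$ with $\xi_b(a-b)=\|a-b\|$. On $B(a,d(a)/2)$ the functions $(1+\|b\|)/\xi_b(x-b)$ are uniformly bounded, so
$$\omega_b\longmapsto\frac{1+\|b\|}{\xi_b(x-b)}\,\xi_b\wedge\omega_b$$
is a holomorphic contracting homotopy. By Proposition 6.1 the constant $1\in V_0$ is the image of a holomorphic $g:\Omega\to V_1$. Thus $g_b(x)(x-b)=1+\|b\|$ for all $b$, whence $\|g(x)\|\ge1/\operatorname{dist}(x,Z)$.

Now let $\Omega$ be any pseudoconvex set and $u$ locally bounded. Choose $w\ge u$ by Proposition 2.1. As $X\oplus\mathbb C$ is isomorphic to $X$, the above applies to the set $\hat\Omega$ of (4.2). It gives a holomorphic $g$ with $\|g(x,0)\|\ge ce^{w(x)}$ for a constant $c>0$. Then $g(\cdot,0)/c$ dominates $u$. ∎

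*Proof of Theorem 1.1(c).* Take a holomorphic $h$ with $\|h\|\ge1/d$. Let $A\subset\Omega^0$ be dense in $\Omega$, $|A|\le|\Gamma|$. For $a\in A$ compose $h$ with a unit functional to get $h_a$ with $|h_a(a)|\ge1/d(a)$. Choose pairwise disjoint sets $G(a,j)\subset\Gamma\setminus\operatorname{supp}a$ with $j$ elements, for $a\in A$, $j\ge p$. Put
$$\Theta_{a,j}(x)=h_a(x)^j\prod_{\gamma\in G(a,j)}\frac{x_\gamma}{\varepsilon_j},\qquad f=\sum_{a,j}\pm\Theta_{a,j}.$$

The balls $B(b,r)\subset\Omega$, $b\in\Omega^0$, on which $\|h\|\le1/(2r)$, cover $\Omega$. Fix one. All but finitely many $G(a,j)$ miss $\operatorname{supp}b$. For these, the geometric mean of the $|x_\gamma|/\varepsilon_j$ is at most $r$ by (4.1), and is also at most $j\max_{G(a,j)}|x_\gamma|$. So on this ball
$$|\Theta_{a,j}(x)|\le2^{-j}(j/r)^p\sum_{\gamma\in G(a,j)}|x_\gamma|^p .$$
By (1.1), $f$ is holomorphic on $\Omega$ for any choice of signs.

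Fix $a$, and let $\ell_j(\phi)=\varepsilon_j^j\big(\prod_{\gamma\in G(a,j)}\partial_\gamma\big)\phi(a)$. Then $\ell_j(\Theta_{a,j})=h_a(a)^j$. Every other $\Theta_{b,i}$ vanishes on $\Omega\cap(a+X_{G(a,j)})$, except possibly the finitely many with $G(b,i)\subset\operatorname{supp}a$. Whatever signs these receive, their sum is one of finitely many functions $\phi_1,\dots,\phi_s$. For $j\equiv n\pmod s$, choose the sign of $\Theta_{a,j}$ so that
$$|\pm h_a(a)^j+\ell_j(\phi_n)|\ge|h_a(a)|^j.$$

Do this for every $a$. Then $|\ell_j(f)|\ge d(a)^{-j}$ for infinitely many $j$. If the germ of $f$ at $a$ extends to a bounded holomorphic function on $B(a,\rho)$, Cauchy's estimates and (4.1) give $\ell_j(f)=O(\rho^{-j})$. Therefore $\rho\le d(a)$.

Suppose $\tilde f$ is holomorphic on a connected open $U\not\subset\Omega$, and equals $f$ on a component $U_0$ of $U\cap\Omega$. Take $b\in U\cap\partial U_0$, so that $b\notin\Omega$, and a ball $B(b,3r)\subset U$ on which $\tilde f$ is bounded. For $a\in A\cap U_0\cap B(b,r)$ we get $2r\le d(a)<r$, a contradiction. ∎

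## 7. Spaces contained in no $\ell^p$

As in Josefson's example [J], the obstruction in Theorem 1.2 is that holomorphic functions depend on too few coordinates.

**Lemma 7.1.** *Under the hypotheses of Theorem 1.2, if $f$ is holomorphic near $0\in X$, then $\partial_\gamma f=0$ near $0$ for some $\gamma$.*

*Proof.* Let $|f|\le M$ for $\|x\|\le r$. It suffices to show that only countably many Taylor coefficients $c_\mu$ are nonzero. Otherwise there are $m$, $c>0$, and infinitely many $\mu$ with $|\mu|=m$ and $|c_\mu|\ge c$. By the $\Delta$-system lemma we can select among them $\mu_1,\mu_2,\dots$, each having an index $\gamma_i$ in its support that occurs in no other.

Let $G$ be the union of the supports of $\mu_1,\dots,\mu_n$. For $x\in X_G$, average $\lambda^{-\mu_1}f(\lambda x)$ over the subgroup $\{\lambda^{\mu_1}=\dots=\lambda^{\mu_n}\}$ of the torus $\mathbb T^G$, acting coordinatewise. The surviving exponents are $\sum n_i\mu_i$ with integers $n_i$ of sum $1$. The entry at $\gamma_i$ forces $n_i\ge0$. So the average is $\sum_{i\le n}c_{\mu_i}x^{\mu_i}$.

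Take $|x_\gamma|=r\varepsilon_{mn}$ on $G$, and use the arguments of the $x_{\gamma_i}$ to make all terms positive. Then $nc(r\varepsilon_{mn})^m\le M$. Since $\varepsilon_{mn}\ge\varepsilon_n/m$, we get $\varepsilon_n=O(n^{-1/m})$. But the $n$th largest of the $|x_\gamma|$ is at most $\varepsilon_n\|x\|$ for every $x\in X$. So (1.1) holds with $p=m+1$, a contradiction. ∎

*Proof of Theorem 1.2.* The hyperplanes $\{x_\gamma=1\}$ form a locally finite family, so the principal parts $1/(1-x_\gamma)$ define a Cousin problem on $X$. A solution would be holomorphic near $0$ and nonconstant on every axis. By Lemma 7.1 there is none, and $H^1(X,\mathcal O)\ne0$.

For the second assertion, define a continuous subharmonic function on $\mathbb C$ by
$$\rho(z)=\begin{cases}\max\{0,\ 3\log|z|-\operatorname{Re}z\},&|z|\le2,\\ 3\log|z|-\operatorname{Re}z,&|z|\ge2.\end{cases}$$
It vanishes for $|z|<1/2$, and is $<1$ within distance $1/10$ of $[0,\infty)$. Also $\rho(z+s)\to-\infty$ as $s\to+\infty$, locally uniformly in $z$. The locally finite sum $v(x)=\sum\rho(x_\gamma)$ is continuous and plurisubharmonic. The component $\Omega$ of $\{v<1\}$ that contains $0$ is pseudoconvex, and $\Omega\ne X$ because $\rho(-2)>1$.

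Let $f\in\mathcal O(\Omega)$. By Lemma 7.1 and connectedness, $\partial_\gamma f=0$ on $\Omega$ for some $\gamma$. The ray $\{se_\gamma:s\ge0\}$ lies in $\Omega$. For large $s$, locally uniformly in $x\in X$, so does the segment from $se_\gamma$ to $x+se_\gamma$. Hence $\tilde f(x)=f(x+se_\gamma)$ is independent of large $s$, and defines an entire function. If $\|x\|<1/10$, then $x+se_\gamma\in\Omega$ for all $s\ge0$, so $\tilde f(x)=f(x)$. Therefore $\tilde f|\Omega=f$. ∎
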